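# A short proof of asymptotic stability for solitons with an internal mode in the Schrödinger equation with a point nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komech, Kopylova and Stuart proved that solitary waves of the one-dimensional Schrödinger equation with a point nonlinearity are asymptotically stable when they have one internal mode satisfying the Fermi Golden Rule. We give a short, self-contained proof. It needs no resolvent, continuous-spectrum projection or dispersive estimate for the linearized operator, and it replaces the normal form transformations by a single average over a circle. It also allows a larger class of data and improves the remainder from $O(t^{-\nu})$, $\nu<1/4$, to $O(t^{-1/2})$.

## 1. Introduction

### 1.1 The known result

Consider
$$i\psi_t=-\psi_{xx}-\delta(x)\,a(|q|^2)q,\qquad q(t)=\psi(0,t),\quad x\in\mathbb R. \tag{1}$$
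Here $a\in C^1$ is real, and the potential $U(q)=-\frac12\int_0^{|q|^2}a(s)\,ds$ satisfies $U\ge-\mathrm{const}\,(1+|q|^2)$. By [KK], each $\psi_0\in H^1$ gives a unique solution $\psi\in C_b(\mathbb R,H^1)$, and $\|\psi(t)\|_{L^2}$ is conserved. This is the only result about (1) that our proof quotes. We write $W(t)=e^{it\partial_x^2}$ for the free group.

The solitary waves are $e^{i\omega t}\psi_\omega$, where
$$\psi_\omega=Ce^{-\kappa|x|},\qquad \omega=\kappa^2,\qquad a(C^2)=2\kappa>0,\qquad C>0.$$
Fix one, with parameters $\omega_0,\kappa_0,C_0$, and let $a$ be $C^3$ near $C_0^2$. We assume the two conditions of [KKS].

**(H1)** $\quad\dfrac1{\sqrt2}<\dfrac{a'(C_0^2)C_0^2}{a(C_0^2)}<\dfrac{\sqrt2(1+\sqrt3)}4.$

**(H2)** The Fermi Golden Rule holds.

Condition (H2) is written out in (6) below and matched with the formulation of [KKS] in Appendix A. Since $a'(C_0^2)\neq0$, the nearby solitary waves form a branch parametrized by $\omega$. The symbol $\psi_\omega$ always refers to this branch.

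**Theorem A** ([KKS, Theorem 1.3]). *Let $\beta>2$ and $\psi_0\in H^1$. Suppose that $e^{-i\theta_0}\psi_0$ is the sum of $\psi_{\omega_0}$, the internal mode with amplitude $|z_0|\le\varepsilon^{1/2}$, and a function $f_0$ in the continuous spectral subspace with $\|(1+|x|)^\beta f_0\|_{L^1}\le c\varepsilon^{3/2}$. If $\varepsilon$ is small, there are $\phi_\pm\in C_b\cap L^2$ and constants $\omega_\pm,p_\pm,k_\pm,\varkappa_\pm$ such that, for every $\nu<1/4$,*
$$\big\|\psi(t)-e^{i(\omega_\pm t+p_\pm\log(1+k_\pm t)+\varkappa_\pm)}\psi_{\omega_\pm}-W(t)\phi_\pm\big\|_{C_b\cap L^2}=O(|t|^{-\nu}),\qquad t\to\pm\infty. \tag{2}$$

Two points are implicit in [KKS], and we make them explicit.

- *Smoothness.* The standing assumption there is $a\in C^1$. However, (H2) involves $a''$, and the proof uses $a'''$ and a fourth-order Taylor remainder [KKS, §5.1]. Our $C^3$ assumption is less than that proof uses.
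- *Smallness.* The threshold for $\varepsilon$ must be allowed to depend on an upper bound for $\|\psi_0\|_{H^1}$. The bound may be arbitrarily large. Appendix B shows that Theorem A is false with a threshold independent of it.

The proof in [KKS] follows Buslaev–Perelman [BP] and Buslaev–Sulem [BS] and relies on the linear theory of [BKKS]. I know of no other proof; see [T] for a survey of the model. The same scheme gives a three-dimensional analogue [ANO]. For smooth nonlinearities in three dimensions, Cuccagna and Maeda [CM] avoid normal forms by using refined profiles. Their theorem does not cover (1) and gives neither a rate nor the logarithmic phase.

### 1.2 What is new

**Theorem 1.** *Under the assumptions above there is $\rho_0>0$, depending only on $a$ and $C_0$, with the following property. Let $\psi_0\in H^1$, and suppose that $\chi=e^{-i\theta_0}\psi_0-\psi_{\omega_0}$ satisfies*
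$$\|(1+|x|)\chi\|_{L^1}+\sup_{t\in\mathbb R}|(W(t)\chi)(0)|\le\rho,\qquad 0<\rho\le\rho_0 .$$
*Then (2) holds with $\nu=1/2$, $k_\pm=\pm1$, $\omega_\pm=\omega_0+O(\rho^{1/3})$, and some $p_\pm,\varkappa_\pm\in\mathbb R$ and $\phi_\pm\in C_b\cap L^2$.*

Theorem 1 contains Theorem A. Indeed, the data of Theorem A have $\|(1+|x|)\chi\|_{L^1}\lesssim\varepsilon^{1/2}$. Splitting into low and high frequencies gives
$$\|W(t)\chi\|_{L^\infty}\le\|\hat\chi\|_{L^1}\lesssim\|\chi\|_{L^1}^{1/3}\|\chi'\|_{L^2}^{2/3},$$
which is then small as well.

The main contribution is the proof, which rests on two observations.

1. **The orthogonality conditions can be solved by hand** (§4). They turn into convolution equations for the value of the remainder at $x=0$, with kernels that come from the *free* equation. A few lines of algebra then bound that value. This replaces the resolvent analysis, both dispersive estimates, the freezing of the operator at a final time, and the splitting of the continuous spectrum in [KKS].

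2. **The damping rate is an average over a circle** (§2 and §5). We put the non-decaying outgoing wave into the profile. The only error is then a cubic term at $x=0$, and its effect on the mode can be read off without computing any cubic coefficient. This replaces the four canonical-form reductions in [KKS].

Several ingredients are borrowed. The orthogonality conditions are the symplectic ones of [BP], and the damping mechanism is that of [S, BP, SW]. Using a refined profile instead of normal forms is the idea of [CM], where the radiating harmonic is left out. That harmonic appears in formal expansions such as [PKA], and as a correction term in [BS, KKS]. Reduction to an integral equation for $q$ is standard [AT]. Setting $k=A$ in §4 is the "global relation" of [F].

## 2. The profile

Since $\bar\psi(x,-t)$ also solves (1), we treat only $t\ge0$. Replace $\psi$ by $C_0^{-1}e^{-i\theta_0}\psi(x/\kappa_0,t/\kappa_0^2)$ and $a(s)$ by $a(C_0^2s)/\kappa_0$. We may then assume $\kappa_0=C_0=1$ and $\theta_0=0$. With $G(q)=\frac12a(|q|^2)q$, the equation reads
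$$\psi_t=i\psi_{xx}+2iG(q)\delta .$$

Put $e_k=e^{-k|x|}$. For $\operatorname{Re}k>0$ put $m_k(f)=\frac12\int fe_k\,dx$. Then
$$e_k''=k^2e_k-2k\delta,\quad m_k(f'')=k^2m_k(f)-kf(0),\quad m_k(2\delta)=1,\quad m_k(e_l)=\frac1{k+l}\ \ (\operatorname{Re}l\ge0). \tag{3}$$

All coefficients below are functions of $\kappa$ near $1$. Let
$$b=\tfrac12a'(C^2)C^2,\qquad \sigma=\sqrt{\kappa^2-b^2},\qquad \mu=2b\sigma .$$
Then $dC/d\kappa=C/(2b)$. Condition (H1) says that $b=\kappa\cos\vartheta$ with $\pi/12<\vartheta<\pi/4$. Hence $0<\sigma<b<\kappa$, and $\mu=\omega\sin2\vartheta$ satisfies $\mu<\omega<2\mu$. Define
$$k_0=\kappa,\quad k_{\pm1}=b\pm\sigma,\quad k_2=\sqrt{\omega+2\mu},\quad k_{-2}=-i\xi,\quad\text{where }\ \xi=\sqrt{2\mu-\omega}.$$
Thus $k_n^2=\omega+n\mu$. With $u_\pm=\pm(k_{\pm1}+\kappa)$ we have
$$(k_{\pm1}-\kappa)u_\pm=\mu=b(u_++u_-),\qquad \frac1{k_1+\kappa}+\frac1{k_{-1}+\kappa}=\frac1b. \tag{4}$$

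Taylor's formula gives $G(C+h)=\kappa C+Lh+Q(h)+O(|h|^3)$, where
$$Lh=\kappa h+b(h+\bar h),\qquad Q(h)=\tfrac12a'C\big(|h|^2+(h+\bar h)h\big)+\tfrac14a''C^3(h+\bar h)^2 .$$
Write $Q(u_+z+u_-\bar z)=Q_+z^2+Q_0|z|^2+Q_-\bar z^2$. The three coefficients are real. Put $r_\pm=k_{\pm2}-\kappa-b$, and define $v_0,v_\pm$ by
$$2bv_0=-Q_0,\qquad r_+v_+-b\bar v_-=Q_+,\qquad r_-v_--b\bar v_+=Q_- . \tag{5}$$
Since $r_+$ is real and $r_-$ is not, $r_+r_--b^2\ne0$. So (5) has a unique solution, which is $C^1$ in $\kappa$, and $(r_+r_--b^2)v_-=bQ_++r_+Q_-$. Condition (H2) is
$$bQ_++r_+Q_-\neq0\quad\text{at }\kappa=\kappa_0,\qquad\text{that is,}\quad v_-\ne0 . \tag{6}$$

For small $z\in\mathbb C$, our profile is $\Phi(\kappa,z)=\sum_{n=-2}^2c_ne_{k_n}$, where
$$c_0=C+v_0|z|^2,\quad c_1=u_+z,\quad c_{-1}=u_-\bar z,\quad c_2=v_+z^2,\quad c_{-2}=v_-\bar z^2 .$$
The term $c_{-2}e^{i\xi|x|}$ is the outgoing wave. If $\dot\kappa=0$, $\dot\theta=\omega$ and $\dot z=i\mu z$, then $e^{i\theta}\Phi$ solves (1) exactly for $x\neq0$. The error at $x=0$ is
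$$E(\kappa,z)=G(P)-\sum k_nc_n,\qquad P=\sum c_n .$$

**Lemma 2.** *We have $E=O(|z|^3)$ and $\nabla_{\kappa,z}E=O(|z|)$. The mean of $\operatorname{Im}\big(E\sum n\bar c_n\big)$ over each circle $|z|=\mathrm{const}$ is $-2\xi|c_{-2}|^2$.*

*Proof.* The linear terms of $E$ vanish by (4), and the quadratic terms vanish by (5). The gradient is Lipschitz in $z$ and vanishes at $z=0$.

Let $\varphi=\arg z$. Each $c_n$ is proportional to $e^{in\varphi}$, so $\partial_\varphi P=i\sum nc_n$. Therefore
$$\operatorname{Im}\Big(G(P)\sum n\bar c_n\Big)=\operatorname{Re}\big(G(P)\,\partial_\varphi\bar P\big)=-\tfrac12\,\partial_\varphi U(P),$$
which has mean zero. The remaining term has mean $-\sum n|c_n|^2\operatorname{Im}k_n=-2\xi|c_{-2}|^2$. ∎

## 3. Modulation

Fix a closed disc $\mathbb D\subset\{\operatorname{Re}k>0\}$ whose interior contains $k_{-1},k_0,k_1,k_2$ for $\kappa$ near $1$. We measure functions by
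$$[f]=|f(0)|+\max_{k\in\mathbb D}|m_k(f)| .$$
By Cauchy's estimate, $[f]$ also controls the $k$-derivatives of $m_k(f)$ at these four points. Write $m_k'=\partial_km_k$, and define $\ell=(\ell_1,\ell_2,\ell_3)$ by
$$\ell_1=\operatorname{Re}m_\kappa,\qquad \ell_2=\operatorname{Im}(m_\kappa+2b\,m'_\kappa),\qquad \ell_3=u_+m_{k_1}-u_-\overline{m_{k_{-1}}} .$$

**Lemma 3.** *(a) Let $\mathcal Lf=i\big(f''-\omega f+2\delta\,Lf(0)\big)$. Then $\ell(\mathcal Lf)=\big(0,\ 4b\kappa\,\ell_1(f),\ i\mu\,\ell_3(f)\big)$.*

*(b) For $\gamma,\tau\in\mathbb R$ and $\zeta\in\mathbb C$, let $V=i\gamma\Phi+\tau\partial_\kappa\Phi+\zeta\partial_z\Phi+\bar\zeta\partial_{\bar z}\Phi$. At $z=0$,*
$$\ell(V)=\Big(\frac{C(\kappa-b)}{4b\kappa^2}\,\tau,\ \ \frac{C(\kappa-b)}{2\kappa^2}\,\gamma,\ \ -\Lambda\zeta\Big),\qquad \Lambda=\frac{u_-^2}{2k_{-1}}-\frac{u_+^2}{2k_1}=\frac{2\sigma^3}{k_1k_{-1}}>0 .$$

*Proof.* (a) With $h=f(0)$, (3) gives
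$$m_k(\mathcal Lf)=i\big((k^2-\kappa^2)m_k(f)-(k-\kappa)h+2b\operatorname{Re}h\big).$$
At $k=\kappa$ this equals $2ib\operatorname{Re}h$, and its $k$-derivative equals $i(2\kappa m_\kappa(f)-h)$. This gives the first two components. By (4),
$$u_\pm m_{k_{\pm1}}(\mathcal Lf)=i\big(\pm\mu u_\pm m_{k_{\pm1}}(f)-\mu h+2bu_\pm\operatorname{Re}h\big).$$
The terms containing $h$ cancel in $\ell_3$, because $b(u_++u_-)=\mu$.

(b) At $z=0$,
$$m_k(V)=\frac{i\gamma C}{k+\kappa}+\frac{\tau C}{2b}\Big(\frac1{k+\kappa}-\frac{2b}{(k+\kappa)^2}\Big)+\frac{u_+\zeta}{k+k_1}+\frac{u_-\bar\zeta}{k+k_{-1}} .$$
Substitute this into $\ell$. The off-diagonal terms cancel by $u_\pm/(k_{\pm1}+\kappa)=\pm1$ and the last identity in (4). ∎

We decompose the solution as
$$\psi=e^{i\theta}\big(\Phi(\kappa,z)+\eta\big),\qquad \ell(\eta)=0. \tag{7}$$
The function $\eta$ is bounded but need not lie in $L^2$. This does no harm, since we use only $[\eta]$.

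The condition $\ell(\eta)=0$ consists of four real equations for $(\theta,\kappa,z)$. They are $C^1$ in $(t,\theta,\kappa,z)$, because $\psi\in C^1(\mathbb R,H^{-1})$. By Lemma 3(b), their Jacobian is uniformly invertible while $|\kappa-1|+|z|+[\eta]$ is small. Since $[\chi]\le\rho$, the implicit function theorem gives a solution with
$$|\theta|+|\kappa-1|+|z|+[\eta]\lesssim\rho\qquad\text{at }t=0. \tag{8}$$
It also continues this solution as a $C^1$ function of $t$ as long as $|\kappa-1|+|z|+[\eta]$ stays small.

Put
$$w(t)=(\rho^{-2/3}+t)^{-1/2},\qquad \Gamma(\kappa)=4\xi|v_-|^2/\Lambda>0,\qquad M=2/\Gamma(1).$$
Note that $\rho(1+t)^{-3/2}\le w^3$ and $\int_0^\infty w^3dt=2\rho^{1/3}$. Until the end of §5 we work on an interval $[0,T]$ on which
$$|\kappa-1|\le\rho^{1/4},\qquad |z|^2\le2Mw^2,\qquad [\eta]\le w^2. \tag{9}$$
By (8), these inequalities are strict at $t=0$. Implicit constants do not depend on $T$ or on the small number $\rho$.

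Let $h(t)=\eta(0,t)$, and define $N$ by
$$G(q)=e^{i\theta}\Big(\sum k_nc_n+Lh+N\Big).$$
Then
$$N=E+G(P+h)-G(P)-Lh=E+O(w|h|)=O(w^3). \tag{10}$$
Let $V$ be as in Lemma 3(b), with $\gamma=\dot\theta-\omega$, $\tau=\dot\kappa$ and $\zeta=\dot z-i\mu z$. Then $\partial_t(e^{i\theta}\Phi)=e^{i\theta}\big(i\sum k_n^2c_ne_{k_n}+V\big)$, so (3) gives
$$\eta_t=\mathcal L\eta+2iN\delta-V-i\gamma\eta .$$
Differentiate $\ell(\eta)=0$ in $t$ and use Lemma 3(a):
$$\ell(V)+\gamma\,\ell(i\eta)-\dot\kappa\,(\partial_\kappa\ell)(\eta)=\big(-\operatorname{Im}N,\ \operatorname{Re}N,\ i(u_+N+u_-\bar N)\big).$$
As a linear map of $(\dot\kappa,\gamma,\zeta)$, the left side is within $O(w)$ of the diagonal map in Lemma 3(b). Hence
$$|\gamma|+|\dot\kappa|+|\zeta|\lesssim w^3,\qquad \Lambda\zeta=-i(u_+N+u_-\bar N)+O(w^4). \tag{11}$$

## 4. The remainder

**Proposition 4.** *On $[0,T]$ we have $[\eta]\lesssim w^3$.*

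In the proof, $*$ denotes convolution in time over $[0,t]$. All bounds are uniform in $k\in\mathbb D$.

### Step 1. A free kernel

Let $S(x,t)=(4\pi it)^{-1/2}e^{ix^2/4t}$ be the kernel of $W(t)$. For $x\ge0$ put
$$R_k(x,t)=-2i\int_0^\infty e^{-ky}S_x(x+y,t)\,dy=2iS(x,t)-2ik\int_0^\infty e^{-ky}S(x+y,t)\,dy,$$
and let $K_k(t)=R_k(0,t)$. The two expressions give
$$|R_k(x,t)|\lesssim\min\big((1+x)t^{-3/2},\,t^{-1/2}\big),\qquad |\partial_t^jK_k(t)|\lesssim t^{-3/2-j}\quad(t\ge1,\ j\le2). \tag{12}$$
In this section a hat denotes the Laplace transform in $t$, with variable $\lambda$, $\operatorname{Re}\lambda>0$. Let $A=\sqrt{-i\lambda}$ with $\operatorname{Re}A>0$. Since $\hat S=e^{-A|x|}/(2iA)$,
$$\hat R_k=\frac{e^{-Ax}}{k+A},\qquad \hat K_k=\frac1{k+A}. \tag{13}$$

We also need
$$\int_0^t\frac{w(t-s)^3}{\sqrt s\,(1+s)}\,ds\lesssim w(t)^3,\qquad \int_0^t\frac{\min(1,\rho^{1/4}s)\,w(t-s)^3}{\sqrt s\,(1+s)}\,ds\lesssim\rho^{1/8}w(t)^3. \tag{14}$$
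To see this, use $w(t-s)\le\sqrt2\,w(t)$ where $s\le\frac12w(t)^{-2}$. Elsewhere use $s^{-3/2}\lesssim w(t)^3$ and $\int_0^\infty w^3=2\rho^{1/3}$.

### Step 2. The moments are determined by the value at the origin

Subtract the exact solution $e^{it}e_1$ by putting
$$m(t)=m_k(\psi-e^{it}e_1),\qquad q_*=q-e^{it},\qquad G_*=G(q)-e^{it}.$$
We claim that
$$m=K_k*q_*+O(w^3),\qquad q_*=K_1*(q_*+G_*)+O(w^3). \tag{15}$$

By (3), $\dot m=i(k^2m-kq_*+G_*)$. Thus, for every $k$ with $\operatorname{Re}k>0$,
$$(k^2-A^2)\hat m-k\hat q_*+\hat G_*=i\,m_k(\chi).$$
Taking $k=A$ gives $\hat G_*=A\hat q_*+i\,m_A(\chi)$. Combine these two equations with (13) and the identity
$$\frac{e^{-A|x|}-e^{-k|x|}}{k-A}=\int_0^{|x|}e^{-k(|x|-y)}e^{-Ay}\,dy .$$
Inverting the Laplace transform, we obtain
$$m=K_k*q_*-\frac i2\int\chi(x)\int_0^{|x|}e^{-k(|x|-y)}R_k(y,t)\,dy\,dx,$$
$$q_*=K_1*(q_*+G_*)-\frac i2\int\chi(x)R_1(|x|,t)\,dx .$$
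By (12), the terms containing $\chi$ are $O(\rho t^{-3/2})$. This proves (15) for $t\ge1$.

For $t\le1$, use Duhamel's formula $q_*=(W(t)\chi)(0)+2iS(0,\cdot)*G_*$. As long as $|q_*|\le1$ we have $|G_*|\lesssim|q_*|$. Gronwall's inequality with kernel $t^{-1/2}$ therefore gives $q_*,G_*=O(\rho)$ on $[0,1]$. The equation for $\dot m$ then gives $m=O(\rho)$. So every term in (15) is $O(\rho)=O(w^3)$ there.

### Step 3. The profile drops out

Let $\Omega(t)$ stay in a compact subset of $\mathbb R\setminus\{0\}$. Suppose that $f(t)=O(1)$, $\dot f-i\Omega f=O(w^3)$ and $\dot\Omega=O(w^3)$. Put
$$J(t,\Omega)=\int_0^\infty K_k(t+s)e^{-i\Omega s}ds,\qquad\text{so that}\quad \partial_tJ=i\Omega J-K_k .$$
Then
$$|J|+|\partial_\Omega J|\lesssim(1+t)^{-3/2}.$$
For $t\ge1$ this follows from (12) if we integrate by parts twice before differentiating in $\Omega$. For $t\le1$ it follows by solving the equation for $\partial_tJ$ backwards from $t=1$.

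By (13), $J(0,\Omega)=1/(k+\sqrt\Omega)$, where $\sqrt\Omega=-i\sqrt{|\Omega|}$ for $\Omega<0$. Integrate the identity
$$\frac d{ds}\big(J(t-s,\Omega(s))f(s)\big)=K_k(t-s)f+J\,(\dot f-i\Omega f)+\dot\Omega\,(\partial_\Omega J)f$$
over $[0,t]$ and use (14). This gives
$$K_k*f=\frac{f}{k+\sqrt\Omega}-J(t,\Omega(0))f(0)+O(w^3). \tag{16}$$

Now
$$q_*=\sum e^{i\theta}c_n-e^{it}+e^{i\theta}h,\qquad q_*+G_*=\sum e^{i\theta}(1+k_n)c_n-2e^{it}+e^{i\theta}(h+Lh+N).$$
By (11), formula (16) applies to the $n$th term of each sum, with $\Omega=k_n^2$ and $\sqrt\Omega=k_n$. It also applies to $e^{it}$, with $\Omega=1$.

By (8), the terms $J(t,\Omega(0))f(0)$ add up to $O(\rho(1+t)^{-3/2})$. Indeed, $f(0)=O(\rho)$ for $n\ne0$, and the term $n=0$ cancels the one from $e^{it}$ to this accuracy.

The terms $f/(k+\sqrt\Omega)$ cancel the corresponding terms on the left sides of (15). For the first equation this is because $m_k(\Phi)=\sum c_n/(k+k_n)$. Since $N=O(w^3)$, what remains is
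$$e^{i\theta}m_k(\eta)=K_k*(e^{i\theta}h)+O(w^3),\qquad e^{i\theta}h=K_1*\big(e^{i\theta}(h+Lh)\big)+O(w^3). \tag{17}$$

### Step 4. Solving the orthogonality conditions

Let $X=\max_{[0,T]}[\eta]/w^3$. Write $f\approx g$ if $|f-g|\lesssim(1+\rho^{1/8}X)w^3$ on $[0,T]$.

Let $\alpha_k$ be convolution with $e^{-it}K_k(t)$, and let $\bar\alpha_k$ be convolution with the complex conjugate kernel. Put $\alpha=\alpha_1$. These operators commute, and by (14) they preserve $\approx$. By (13),
$$\big(1+(k-1)\alpha\big)\alpha_k=\alpha,\qquad \partial_k\alpha_k\big|_{k=1}=-\alpha^2. \tag{18}$$

Since $|\dot\theta-1|\lesssim\rho^{1/4}$, we have
$$|e^{i(\theta(t-s)-\theta(t))}-e^{-is}|\lesssim\min(1,\rho^{1/4}s).$$
Also, replacing $\kappa$ by $1$ in $Lh$ and $\ell(\eta)$ costs only $O(\rho^{1/4}[\eta])$. For the rest of this step, all coefficients are evaluated at $\kappa=1$. Then (7), (14) and (17) give
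$$\ell(\eta)\approx0,\qquad m_k(\eta)\approx\alpha_kh,\qquad h\approx\alpha\big((2+b)h+b\bar h\big). \tag{19}$$
By Cauchy's estimate, the middle relation may be differentiated in $k$ at $k=1$.

Put $Z=\alpha h$. The condition $\ell_1(\eta)\approx0$ says that $\bar Z\approx-Z$. The condition $\ell_2(\eta)\approx0$ says that $\operatorname{Im}(Z-2b\alpha Z)\approx0$, and hence
$$\big(1-b(\alpha+\bar\alpha)\big)Z\approx0. \tag{20}$$

Next let $\alpha_\pm=\alpha_{k_{\pm1}}$ and $n_\pm=k_{\pm1}-1$. By (18) and (4), $u_\pm\alpha_\pm h=(u_\pm-\mu\alpha_\pm)Z$. Since $u_++u_-=\mu/b$, the condition $\ell_3(\eta)\approx0$ becomes
$$(1-b\alpha_+-b\bar\alpha_-)Z\approx0 .$$
Apply $(1+n_+\alpha)(1+n_-\bar\alpha)$ and use (18). The coefficient of $\alpha\bar\alpha$ is $n_+n_--b(n_++n_-)$, which vanishes by (4). As $n_\pm-b=-1\pm\sigma$, we are left with
$$\big(1-(1-\sigma)\alpha-(1+\sigma)\bar\alpha\big)Z\approx0 .$$
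Since $\bar Z\approx-Z$, complex conjugation gives the same relation with $\alpha$ and $\bar\alpha$ interchanged. The average of the two relations is
$$\big(1-(\alpha+\bar\alpha)\big)Z\approx0. \tag{21}$$

Because $b<1$, relations (20) and (21) force $Z\approx0$. The last relation in (19) now reads $h\approx b\alpha\bar h$. Substituting its conjugate gives
$$h\approx b^2\alpha\bar\alpha h=b^2\bar\alpha Z\approx0 .$$
Then $m_k(\eta)\approx\alpha_kh\approx0$ as well. Thus $X\lesssim1+\rho^{1/8}X$, so $X\lesssim1$. This proves Proposition 4. ∎

## 5. Damping of the internal mode

By Proposition 4 and (10), $N=E+O(w^4)$. Since $c_{\pm2}E=O(w^5)$, (11) gives
$$\frac d{dt}|z|^2=2\operatorname{Re}(\bar z\zeta)=\frac2\Lambda\operatorname{Im}\big(E(\bar c_1-\bar c_{-1})\big)+O(w^5)=\frac2\Lambda\operatorname{Im}\Big(E\sum n\bar c_n\Big)+O(w^5).$$
By Lemma 2, the main term equals $-\Gamma|z|^4+H(\kappa,z)$. Here $H$ has mean zero on circles, $H=O(|z|^4)$, and $\nabla H=O(|z|^2)$. The function
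$$B(\kappa,z)=\frac1{2\pi\mu}\int_0^{2\pi}s\,H(\kappa,e^{is}z)\,ds$$
obeys the same bounds and satisfies $\mu\,\partial_\varphi B=H$. By (11), $\frac d{dt}B=H+O(w^5)$. Therefore $y=|z|^2-B$ satisfies
$$y=|z|^2+O(|z|^4),\qquad \dot y=-\Gamma y^2+O(w^5). \tag{22}$$

By (8), $y<Mw^2$ at $t=0$. At a first time with $y=Mw^2$ we would have
$$\dot y=-\big(2M+O(\rho^{1/4})\big)w^4<-Mw^4=\tfrac d{dt}(Mw^2),$$
which is impossible. Together with (8), (11) and Proposition 4, this shows that on $[0,T]$
$$|\kappa-1|\lesssim\rho^{1/3},\qquad |z|^2\le Mw^2+O(w^4),\qquad [\eta]\lesssim w^3 .$$
For small $\rho$, these bounds strictly improve (9). The parameters have bounded derivatives, so they have limits at any finite endpoint, and the decomposition extends beyond it. Hence all the estimates above hold for all $t\ge0$.

In particular $\kappa=\kappa_++O(t^{-1/2})$, where $\kappa_+=1+O(\rho^{1/3})$. Let $\omega_+,\mu_+,\xi_+,\Gamma_+$ be the corresponding values at $\kappa_+$. From now on, constants may depend on the solution.

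**Lemma 5.** *As $t\to\infty$, $|z|^2=d/t+O(t^{-3/2})$, where $d=0$ or $d=1/\Gamma_+$.*

*Proof.* By (22), $|\dot y+\Gamma_+y^2|\le Dt^{-5/2}$ for some $D>0$. Put $y_1=y-Dt^{-3/2}$. Then $y^2\le2y_1^2+2D^2t^{-3}$. So, for $t\ge t_0$ with $t_0$ large,
$$\dot y_1\ge-\Gamma_+y^2+\tfrac12Dt^{-5/2}\ge-2\Gamma_+y_1^2 .$$
If $y_1\le0$ on $[t_0,\infty)$, the claim holds with $d=0$. Otherwise this inequality gives $y\ge y_1\gtrsim1/t$ for large $t$. Then $\frac d{dt}(1/y)=\Gamma_++O(t^{-1/2})$, and so $1/y=\Gamma_+t+O(t^{1/2})$. ∎

## 6. The phase

Split the solution into the localized part of the profile and the rest:
$$\Psi=e^{i\theta}\sum_{n\ge-1}c_ne_{k_n},\qquad f=\psi-\Psi=e^{i\theta}(c_{-2}e_{k_{-2}}+\eta).$$
Then $f$ is continuous in $H^1$ and $C^1$ in $H^{-1}$, and $[f]=O(w^2)$. By (3), (10), (11) and Proposition 4,
$$f_t=if_{xx}+2ig\,\delta-\Sigma,\qquad g=e^{i\theta}(k_{-2}c_{-2}+Lh+N)=-i\xi e^{i\theta}c_{-2}+O(w^3). \tag{23}$$
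Here $\Sigma$ is the part of $e^{i\theta}V$ with $n\ge-1$. It is a combination of the decaying functions $e_{k_n}$ and $|x|e_{k_n}$ with coefficients $O(w^3)$. Consequently
$$\frac d{dt}\|f\|_{L^2}^2=4\operatorname{Re}\big(ig\overline{f(0,t)}\big)-2\operatorname{Re}\int\Sigma\bar f\,dx=4\xi|v_-|^2|z|^4+O(t^{-5/2}).$$
By Lemma 5, $\|f\|_{L^2}^2=\mathrm{const}+\mathrm{const}/t+O(t^{-3/2})$.

On the other hand, conservation of the $L^2$ norm gives
$$\|\psi_0\|_{L^2}^2-\|f\|_{L^2}^2=\|\Psi\|_{L^2}^2+2\operatorname{Re}\int f\bar\Psi\,dx=\frac{C^2}\kappa+\Pi(z)+O(t^{-3/2}).$$
Here $\Pi$ is a real quadratic form whose coefficients we may evaluate at $\kappa_+$. There is no linear term, because $\operatorname{Re}m_\kappa(c_1e_{k_1}+c_{-1}e_{k_{-1}})=\operatorname{Re}(z-\bar z)=0$.

Since $\frac d{d\kappa}(C^2/\kappa)=C^2(\kappa-b)/(b\kappa^2)>0$, we can solve for $\omega$:
$$\omega=\omega_++\frac{p_+}t+\operatorname{Re}(cz^2)+O(t^{-3/2})$$
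with constants $p_+\in\mathbb R$ and $c\in\mathbb C$. In particular $\kappa-\kappa_+=O(1/t)$. Hence $\frac d{dt}z^2=2i\mu_+z^2+O(t^{-2})$, and $\int_t^\infty z^2ds=O(1/t)$. Integrating $\dot\theta=\omega+O(t^{-3/2})$ now gives
$$\theta=\omega_+t+p_+\log(1+t)+\varkappa_++O(t^{-1/2}).$$
Therefore
$$\big\|\Psi(t)-e^{i(\omega_+t+p_+\log(1+t)+\varkappa_+)}\psi_{\omega_+}\big\|_{H^1}=O(t^{-1/2}). \tag{24}$$

## 7. Scattering

By (23), for $t<t'$,
$$W(-t')f(t')-W(-t)f(t)=\int_t^{t'}W(-s)\big(2ig(s)\delta-\Sigma(s)\big)\,ds .$$
The term $\Sigma$ contributes $O(t^{-1/2})$ in $H^1$. Up to a constant, the Fourier transform of the other term is
$$I(k)=\int_t^{t'}e^{ik^2s}g(s)\,ds,\qquad k\in\mathbb R .$$
Plancherel's theorem in the variable $k^2$ gives
$$\int_{|k|\ge\xi_+/2}|I|^2dk\lesssim\int_t^\infty|g|^2ds\lesssim t^{-1}.$$
For $|k|\le\xi_+/2$, write $g=g_1+O(s^{-3/2})$ with $g_1=-i\xi e^{i\theta}c_{-2}=O(1/s)$. Then
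$$\frac d{ds}\big(e^{ik^2s}g_1\big)=i(k^2-\xi_+^2)e^{ik^2s}g_1+O(s^{-2}),$$
so $I(k)=O(t^{-1/2})$ uniformly in this range.

Thus $W(-t)f(t)$ converges in $L^2$ to some $\phi_+$, and $\|f(t)-W(t)\phi_+\|_{L^2}=O(t^{-1/2})$. Moreover, for every $t\ge0$,
$$f(t)-W(t)\phi_+=-\int_t^\infty W(t-s)\big(2ig(s)\delta-\Sigma(s)\big)\,ds .$$
Since $|W(t-s)\delta|\le|t-s|^{-1/2}$, this integral converges absolutely to a continuous function of $x$. It is bounded by a constant times
$$\int_t^\infty\Big(\frac1{\sqrt{s-t}\,(1+s)}+\frac1{(1+s)^{3/2}}\Big)ds\lesssim(1+t)^{-1/2}.$$
Taking $t=0$ shows that $\phi_+\in C_b$. Hence $\|f(t)-W(t)\phi_+\|_{C_b\cap L^2}=O(t^{-1/2})$. Together with (24) and $\psi=\Psi+f$, this proves Theorem 1. ∎

## Appendix A. The two forms of the Fermi Golden Rule

The appendices only compare hypotheses. They are not used in §§2–7.

Let $\mathbf v_\pm=(1,\pm i)$. In [KKS], a complex number $h$ is identified with the real vector $\frac12(h\mathbf v_-+\bar h\mathbf v_+)$. Our mode $u_+ze_{k_1}+u_-\bar ze_{k_{-1}}$ becomes $z\mathbf u+\bar z\bar{\mathbf u}$, where
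$$\mathbf u=\tfrac12\big(u_+e_{k_1}\mathbf v_-+u_-e_{k_{-1}}\mathbf v_+\big).$$
Up to a nonzero real factor, this is their eigenfunction. Their quadratic term $E_2[\mathbf u,\mathbf u]$ is the coefficient of $z^2$ in the vector form of $2Q(u_+z+u_-\bar z)\delta$, namely $(Q_+\mathbf v_-+Q_-\mathbf v_+)\delta$.

Their condition is $\langle E_2[\mathbf u,\mathbf u],\tau_+\rangle\ne0$, where $\tau_+$ is the even generalized eigenfunction at $2i\mu$. By its formula [KKS, Appendix B], $\tau_+(0)$ is a nonzero multiple of $b\mathbf v_-+r_+\mathbf v_+$. The vectors $\mathbf v_\pm$ are orthogonal and have equal length. So their condition is exactly (6).

## Appendix B. Why $\varepsilon$ must depend on an $H^1$ bound

Take any $a$ satisfying the hypotheses with $\kappa_0=C_0=1$. Modify it away from $s=1$ so that
$$a(s)=2j^2\quad\text{whenever}\quad |\sqrt s-10j|\le4,\qquad j=1,2,\dots$$
In the gaps, make $a$ negative enough that $U$ is bounded below. For large $j$, let $k=j^2$ and
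$$\psi_0=\Big(1-\frac{20j}{1+j^2}\Big)e_1+10j\,e_k .$$
The difference $\psi_0-e_1$ is real and orthogonal to $e_1$, so its symplectic projection onto the generalized kernel vanishes. Its weighted $L^1$ norm is $O(1/j)$. Thus, for any given $\varepsilon$, these data satisfy the conditions of Theorem A once $j$ is large.

Consider the linear equation with $a\equiv2k$. The datum $e_k$ evolves into $e^{ik^2t}e_k$. By the eigenfunction expansion for the delta potential, the solution with datum $e_1$ takes at $x=0$ the value
$$\frac{2k}{k+1}e^{ik^2t}-\frac{2(k-1)}\pi\int_0^\infty\frac{s^2e^{-is^2t}\,ds}{(s^2+k^2)(s^2+1)} .$$
This has modulus at most $3$. So the linear solution with datum $\psi_0$ satisfies $\big||q(t)|-10j\big|\le3$ for all $t$, and therefore also solves (1).

If (2) held, then $\psi(t)$ minus the solitary wave would tend weakly to zero in $H^1$. This would force $|q(t)|\to\psi_{\omega_+}(0)$. But $|q(t)|$ stays in a range of large amplitudes on which $a'\equiv0$, and no solitary wave of the branch has such an amplitude. Hence no threshold for $\varepsilon$ works for all $H^1$ data.

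## References

[ANO] R. Adami, D. Noja, C. Ortoleva, *Asymptotic stability for standing waves of a NLS equation with concentrated nonlinearity in dimension three. II*, arXiv:1507.04626.

[AT] R. Adami, A. Teta, *A class of nonlinear Schrödinger equations with concentrated nonlinearity*, J. Funct. Anal. 180 (2001), 148–175.

[BKKS] V. S. Buslaev, A. I. Komech, E. A. Kopylova, D. Stuart, *On asymptotic stability of solitary waves in Schrödinger equation coupled to nonlinear oscillator*, Comm. Partial Differential Equations 33 (2008), 669–705.

[BP] V. S. Buslaev, G. S. Perelman, *On the stability of solitary waves for nonlinear Schrödinger equations*, Amer. Math. Soc. Transl. Ser. 2, 164 (1995), 75–98.

[BS] V. S. Buslaev, C. Sulem, *On asymptotic stability of solitary waves for nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003), 419–475.

[CM] S. Cuccagna, M. Maeda, *Revisiting asymptotic stability of solitons of nonlinear Schrödinger equations via refined profile method*, arXiv:2111.02681.

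[F] A. S. Fokas, *A unified transform method for solving linear and certain nonlinear PDEs*, Proc. Roy. Soc. London A 453 (1997), 1411–1443.

[KK] A. I. Komech, A. A. Komech, *Global well-posedness for the Schrödinger equation coupled to a nonlinear oscillator*, Russ. J. Math. Phys. 14 (2007), 164–173.

[KKS] A. I. Komech, E. A. Kopylova, D. Stuart, *On asymptotic stability of solitons in a nonlinear Schrödinger equation*, Commun. Pure Appl. Anal. 11 (2012), 1063–1079. Numbering refers to arXiv:0807.1878.

[PKA] D. E. Pelinovsky, Yu. S. Kivshar, V. V. Afanasjev, *Internal modes of envelope solitons*, Physica D 116 (1998), 121–142.

[S] I. M. Sigal, *Non-linear wave and Schrödinger equations. I. Instability of periodic and quasiperiodic solutions*, Comm. Math. Phys. 153 (1993), 297–320.

[SW] A. Soffer, M. I. Weinstein, *Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations*, Invent. Math. 136 (1999), 9–74.

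[T] L. Tentarelli, *A general review on the NLS equation with point-concentrated nonlinearity*, arXiv:2304.09086.
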